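\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\cf}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\Mp}{\mathcal{M}_{+}}
\newcommand{\Mb}{\mathcal{M}_{+,b}}
\renewcommand{\phi}{\varphi}

\title{A short construction of solutions to the coagulation equation\\ with a flux of dust}
\author{Claude}
\date{Autonomous unpublished manuscript}

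\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Ferreira and Vuoksenmaa that Smoluchowski's coagulation equation has a solution with a constant flux of mass entering at size zero. The class of kernels and the class of initial data are unchanged. The solution is obtained from finite systems of ordinary differential equations in a single limit. We integrate the flux equation once in the size variable, after which one moment bound suffices to pass to the limit by weak* convergence. The same integrated equation yields the linear growth of the mass, the power-law upper bound, and the long-time limit for the constant kernel.
\end{abstract}

\section{Introduction}

Smoluchowski's equation \cite{Smol} describes a population of particles in which a pair with sizes $x,y>0$ merges at rate $K(x,y)$. For the size distribution $f_t$ it reads
\begin{equation}\label{eq:smol}
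\partial_t f_t(x)=\frac12\int_0^x K(x-y,y)f_t(x-y)f_t(y)\,\rmd y-\int_0^\infty K(x,y)f_t(x)f_t(y)\,\rmd y .
\end{equation}
In terms of the mass density it is a conservation law, $\partial_t(xf_t)+\partial_xJ_{f_t}=0$, where $J_{f_t}(x)$ is the rate at which mass crosses the size $x$. A \emph{flux solution} is one for which mass enters through $x=0$ at rate one. It models a system fed with infinitesimal particles, called \emph{dust}.

We consider kernels comparable to $x^{\gamma+\lambda}y^{-\lambda}+x^{-\lambda}y^{\gamma+\lambda}$. Stationary solutions with a source, or with a constant flux, were studied in \cite{FLNV}, where the condition $|\gamma+2\lambda|<1$ was identified. Self-similar flux solutions for homogeneous kernels were constructed in \cite{FFV}. Ferreira and Vuoksenmaa \cite{FV} then proved that, if $|\gamma+2\lambda|<1$ and $\gamma<1$, a flux solution starts from every initial measure of finite mass. This is the theorem we reprove.

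The proof in \cite{FV} starts from the well-posedness of a truncated equation for measures, taken from \cite{FLNV}. One compactness argument removes the truncation, and a second one moves the source to the origin. To identify the limit, the flux is split into three regions according to the ratio of the colliding sizes. Two of these are controlled by adapting \cite[Lemma~6.1]{FLNV}.

We work instead with the primitive in size of the flux equation. This amounts to testing the mass measure $F_t=xf_t$ against the functions $(z-x)_+$, and it has three advantages. First, a finite system of ordinary differential equations satisfies the integrated equation with no truncation error in the nonlinear term. Second, the tested quantities are monotone in time up to a linear function, so Helly's theorem gives compactness. Third, the flux becomes the integral of a continuous function $B_z$ against $F_t\otimes F_t$. The two conditions on $\gamma$ and $\lambda$ allow us to choose one exponent $q>0$ such that
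\[
\int_0^T\Big(\int x^{-q}F_t(\rmd x)\Big)^2\rmd t\le C
\qquad\text{and}\qquad
(xy)^qB_z(x,y)\in C_0\big((0,\infty)^2\big).
\]
The convergence of the flux is then an instance of weak* convergence of bounded measures. The existence proof occupies Sections~\ref{sec:finite} and~\ref{sec:flux}, and it uses no earlier result on coagulation equations.

Several of the ingredients are known. The point source near zero and the dyadic estimate in the proof of Lemma~\ref{lem:moment} come from \cite{FV}, where the idea of that estimate is credited to Vel\'azquez. At large sizes, the same mechanism with piecewise linear test functions is used to prove gelation in \cite{EMP,Fournier}. For the stationary problem with a source, Lauren\c{c}ot \cite{Lau} replaced the local estimates of \cite{FLNV} by moment estimates. The equation for the mass measure is the one used in \cite{DFT}. Finite truncations and Helly's theorem are classical tools for the discrete equation \cite{BC}, and limits from discrete to continuous sizes are studied in \cite{LM}. Requiring the kernel to be negligible compared with a product of controlled weights is also a familiar device; see \cite{Norris}. Our contribution is to combine these in a way that removes the intermediate existence theory and the decomposition of the flux.

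\section{Main results}

\subsection{Notation}

Let $\R_*=(0,\infty)$ and $\R_+=[0,\infty)$. For a locally compact space $X$, let $C_0(X)$ be the closure of $C_c(X)$ in the supremum norm. The positive Radon measures $\Mp(X)$ carry the topology given by test functions in $C_c(X)$. The finite ones, $\Mb(X)$, carry the weak* topology given by $C_0(X)$. We write $\inner{\phi}{\mu}=\int\phi\,\rmd\mu$ and $M_1(\mu)=\inner{x}{\mu}$. Measures on $\R_*$ are also viewed as measures on $\R_+$ with no atom at zero.

A family $(\mu_t)$ of finite measures is \emph{Borel} if $t\mapsto\inner{\phi}{\mu_t}$ is Borel for all $\phi\in C_c$. By the monotone class theorem, the integral of a nonnegative Borel function of $(z,x,y)$ against $\mu_t(\rmd x)\mu_t(\rmd y)$ is then jointly Borel in $(t,z)$. This covers all measurability questions below.

The mass flux of $f\in\Mp(\R_*)$ across $z>0$ is
\[
J_f(z)=\iint_{\R_*^2}\cf{x\le z<x+y}\,xK(x,y)\,f(\rmd x)f(\rmd y).
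\]
For $z>0$ we also put $\phi_z(x)=(z-x)_+$ and
\begin{align}
B_z(x,y)&=\frac{\phi_z(x)-\phi_z(x+y)}{y}\,K(x,y)=\min\Big\{1,\frac{\phi_z(x)}{y}\Big\}K(x,y),\label{eq:B}\\
Q_z(\mu)&=\iint_{\R_*^2}B_z(x,y)\,\mu(\rmd x)\mu(\rmd y).\notag
\end{align}

\subsection{Definition and statements}

The assumptions and the definition are those of \cite{FV}.

\begin{assumption}[Kernel]\label{as:K}
The function $K\colon\R_*^2\to\R_+$ is continuous, and for some $0<c_1\le c_2<\infty$ and $\gamma,\lambda\in\R$,
\[
c_1\le\frac{K(x,y)}{x^{\gamma+\lambda}y^{-\lambda}+x^{-\lambda}y^{\gamma+\lambda}}\le c_2,\qquad x,y\in\R_* .
\]
\end{assumption}

\begin{assumption}[Exponents]\label{as:exp}
$|\gamma+2\lambda|<1$ and $\gamma<1$.
\end{assumption}

\begin{definition}[Weak flux solution]\label{def:sol}
Let $T>0$, and let $f_0\in\Mp(\R_*)$ satisfy $M_1(f_0)<\infty$. A map $f\in C([0,T],\Mp(\R_*))$ with initial value $f_0$ is a \emph{weak flux solution} of \eqref{eq:smol} if
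\begin{itemize}
\item[(i)] $xf\in C([0,T],\Mb(\R_*))$;
\item[(ii)] $\int_0^tJ_{f_s}(z)\,\rmd s<\infty$ for all $t\in[0,T]$ and almost every $z$, and for almost every $(t,z)\in[0,T]\times\R_*$,
\begin{equation}\label{eq:flux}
\int_{(0,z]}xf_t(\rmd x)+\int_0^tJ_{f_s}(z)\,\rmd s=\int_{(0,z]}xf_0(\rmd x)+t .
\end{equation}
\end{itemize}
\end{definition}

The main theorem is the following.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{as:K} and~\ref{as:exp} hold. For every $T>0$ and every $f_0\in\Mp(\R_*)$ with $M_1(f_0)<\infty$, there is a weak flux solution with initial value $f_0$. It can be chosen so that, for every $t\in[0,T]$, equation \eqref{eq:flux} holds for almost every $z$.
\end{theorem}

The next two results, also due to \cite{FV}, are by-products of the method. They are proved in Sections~\ref{sec:prop} and~\ref{sec:const} and play no part in the proof of Theorem~\ref{thm:main}.

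\begin{theorem}\label{thm:prop}
Let Assumptions~\ref{as:K} and~\ref{as:exp} hold, and let $f$ be any weak flux solution. Then $M_1(f_t)=M_1(f_0)+t$ at every time $t$ at which \eqref{eq:flux} holds for almost every $z$, and so for almost every $t$. Moreover, for a constant $C$ depending only on $c_1$, $\gamma$, $T$ and $M_1(f_0)$,
\begin{equation}\label{eq:power}
\int_0^T\frac1z\int_{[z/2,z]}x^{\frac{\gamma+3}{2}}f_t(\rmd x)\,\rmd t\le C,\qquad z>0 .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:const}
Let $K\equiv2$ and $f_0=0$. The weak flux solution is unique, and so is defined for all $t\ge0$. As $t\to\infty$, it converges in $\Mp(\R_*)$ to $\frac{1}{2\sqrt\pi}x^{-3/2}\,\rmd x$.
\end{theorem}

\begin{remark}
The sign of the exponent in \eqref{eq:power} and the constant $1/(2\sqrt\pi)$ are those of Sections~5 and~6 of \cite{FV}; they are misprinted in its Section~2. For the constant kernel, \cite{FV} uses a formulation with $C^1$ test functions, whereas we keep Definition~\ref{def:sol}.
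\end{remark}

From now on Assumptions~\ref{as:K} and~\ref{as:exp} are in force, and
\[
F_0=xf_0,\qquad m=M_1(f_0)+T .
\]

\section{A finite coagulation system with a source}\label{sec:finite}

Fix $n\ge2$. We allow only the sizes $x_i=i/n$ with $1\le i\le n^2$. Mass is injected at $x_1$, and it is discarded when it passes the size $n$. With $k_{jl}=K(x_j,x_l)/x_l$, the mass $g_i(t)$ at $x_i$ solves
\begin{equation}\label{eq:ode}
\dot g_i=\cf{i=1}+\sum_{j+l=i}k_{jl}\,g_jg_l-g_i\sum_{l=1}^{n^2}k_{il}\,g_l,
\qquad g_i(0)=F_0\big((\tfrac{i-1}{n},\tfrac in]\big).
\end{equation}

\begin{proposition}\label{prop:ode}
System \eqref{eq:ode} has a nonnegative solution on $[0,T]$. The measures $F^n_t=\sum_ig_i(t)\delta_{x_i}$ satisfy $F^n_t(\R_*)\le m$ and, for $t\in[0,T]$ and $0<z\le n$,
\begin{equation}\label{eq:approx}
\inner{\phi_z}{F^n_t}+\int_0^tQ_z(F^n_s)\,\rmd s=\inner{\phi_z}{F^n_0}+t\,\phi_z(1/n)\le mz .
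\end{equation}
\end{proposition}

\begin{proof}
The vector field is polynomial, so there is a local solution. Each equation has the form $\dot g_i+a_i(t)g_i=r_i(t)$, where $a_i$ is continuous and $r_i=\cf{i=1}+\sum_{j+l=i}k_{jl}g_jg_l$ involves only $g_1,\dots,g_{i-1}$. Induction on $i$ therefore gives $g_i\ge0$. Summing the equations gives
\[
\sum_i\dot g_i=1-\sum_{j+l>n^2}k_{jl}g_jg_l\le1 .
\]
Hence $\sum_ig_i\le m$, and the solution extends to $[0,T]$.

Now multiply \eqref{eq:ode} by $\phi_z(x_i)$ and sum over $i$. If $j+l>n^2$, then $\phi_z(x_j+x_l)=0$ because $z\le n$. The gain term may thus be summed over all pairs $(j,l)$, and we obtain
\[
\frac{\rmd}{\rmd t}\inner{\phi_z}{F^n_t}=\phi_z(1/n)-Q_z(F^n_t).
\]
This is the equality in \eqref{eq:approx}. The inequality follows from $\phi_z\le z$ and $F_0^n(\R_*)\le M_1(f_0)$.
\end{proof}

\section{Construction of a flux solution}\label{sec:flux}

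\subsection{Plan of the proof}

For $x,y>0$ we have
\[
\phi_z(x)=\int_0^z\cf{x\le w}\,\rmd w,\qquad
\phi_z(x)-\phi_z(x+y)=\int_0^z\cf{x\le w<x+y}\,\rmd w .
\]
If $F=xf$ is a finite measure on $\R_*$, Tonelli's theorem therefore gives
\begin{equation}\label{eq:primitive}
\inner{\phi_z}{F}=\int_0^zF((0,w])\,\rmd w,\qquad Q_z(F)=\int_0^zJ_f(w)\,\rmd w .
\end{equation}
So the primitive in $z$ of the flux equation \eqref{eq:flux} is
\begin{equation}\label{eq:int}
\inner{\phi_z}{F_t}+\int_0^tQ_z(F_s)\,\rmd s=\inner{\phi_z}{F_0}+tz .
\end{equation}
This is the formal limit of \eqref{eq:approx}. We extract a limit point of $(F^n)$, prove two estimates that justify the passage to the limit, and differentiate \eqref{eq:int} in $z$.

\subsection{Extracting a limit point}

We take the limit on the closed half-line, so the limit could have an atom at zero. This will be excluded in Section~\ref{sec:verify}.

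\begin{proposition}\label{prop:limit}
There is a Borel family $(F_t)_{t\in[0,T]}$ in $\Mb(\R_+)$, equal to $xf_0$ at $t=0$ and with $F_t(\R_+)\le m$, such that along a subsequence $F^n_t\to F_t$ in $\Mb(\R_+)$ for every $t\in[0,T]$.
\end{proposition}

\begin{proof}
Fix $z>0$. By \eqref{eq:approx}, the functions $t\mapsto\inner{\phi_z}{F^n_t}-t\phi_z(1/n)$, $n\ge z$, are nonincreasing and uniformly bounded. Helly's theorem says that such a sequence has a subsequence converging at every point of $[0,T]$. By a diagonal argument, there is one subsequence along which $\inner{\phi_z}{F^n_t}$ converges for every $t$ and every rational $z>0$.

These $\phi_z$ span the continuous, compactly supported, piecewise linear functions on $\R_+$ with rational nodes, which are dense in $C_0(\R_+)$. Since $F^n_t(\R_+)\le m$, it follows that $\inner{\phi}{F^n_t}$ converges for every $\phi\in C_0(\R_+)$. The Riesz theorem gives the measures $F_t$. The family is Borel because $t\mapsto\inner{\phi}{F_t}$ is a pointwise limit of continuous functions. Finally, by dominated convergence,
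\[
\inner{\phi}{F^n_0}=\int_{(0,n]}\phi\big(\lceil nx\rceil/n\big)\,xf_0(\rmd x)\longrightarrow\inner{\phi}{xf_0}.\qedhere
\]
\end{proof}

\subsection{Two estimates}

Let $\alpha=\max\{\gamma+\lambda,-\lambda\}$ and $\beta=\min\{\gamma+\lambda,-\lambda\}$, so that $\alpha+\beta=\gamma$ and $\alpha-\beta=|\gamma+2\lambda|$. Write $u=\min\{x,y\}$ and $v=\max\{x,y\}$. Assumption~\ref{as:K} and the inequality of arithmetic and geometric means give
\begin{equation}\label{eq:Kbounds}
2c_1(xy)^{\gamma/2}\le K(x,y)\le2c_2\,u^\beta v^\alpha .
\end{equation}
Since $-\beta=(|\gamma+2\lambda|-\gamma)/2$, Assumption~\ref{as:exp} says exactly that we can fix $q$ with
\begin{equation}\label{eq:q}
\max\{0,-\beta\}<q<\frac{1-\gamma}{2}.
\end{equation}
Then $\alpha+q<(1+\alpha-\beta)/2<1$, so
\begin{equation}\label{eq:q2}
0<\beta+q\le\alpha+q<1 .
\end{equation}
The lower bound in \eqref{eq:Kbounds} gives the first lemma, and the upper bound gives the second.

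\begin{lemma}\label{lem:moment}
Let $(\mu_t)$ be a Borel family in $\Mb(\R_*)$. Suppose that $\mu_t(\R_*)\le m$ for almost every $t$, and that $\int_0^TQ_z(\mu_t)\,\rmd t\le mz$ for $0<z\le2$. Then
\begin{equation}\label{eq:moment}
\int_0^T\inner{x^{-q}}{\mu_t}^2\,\rmd t\le A,
\end{equation}
where $A<\infty$ depends only on $m,T,c_1,\gamma$ and $q$.
\end{lemma}

\begin{proof}
If $x,y\in[r,2r]$, then $\phi_{4r}(x)\ge2r\ge y$. By \eqref{eq:B} and \eqref{eq:Kbounds}, $B_{4r}(x,y)=K(x,y)\ge cr^\gamma$ with $c=2c_1\min\{1,2^\gamma\}$. Thus
\begin{equation}\label{eq:dyadic}
\int_0^T\mu_t([r,2r])^2\,\rmd t\le\frac1{cr^{\gamma}}\int_0^TQ_{4r}(\mu_t)\,\rmd t\le\frac{4m}{c}\,r^{1-\gamma},\qquad 0<r\le\tfrac12 .
\end{equation}
For almost every $t$ we have $\inner{x^{-q}}{\mu_t}\le m+\sum_{j\ge1}2^{jq}\mu_t([2^{-j},2^{1-j}])$. By Minkowski's inequality,
\[
\Big(\int_0^T\inner{x^{-q}}{\mu_t}^2\,\rmd t\Big)^{1/2}\le m\sqrt T+\Big(\frac{4m}{c}\Big)^{1/2}\sum_{j\ge1}2^{j\left(q-\frac{1-\gamma}{2}\right)} .
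\]
The series converges by \eqref{eq:q}.
\end{proof}

\begin{lemma}\label{lem:C0}
For every $z>0$, the function $W_z(x,y)=(xy)^qB_z(x,y)$ belongs to $C_0(\R_*^2)$, and $0\le W_z\le2c_2z^{\gamma+2q}$.
\end{lemma}

\begin{proof}
The function $W_z$ is continuous, and it vanishes unless $x<z$. When $x<z$, we have $u<z$ and $\min\{1,\phi_z(x)/y\}\le\min\{1,z/v\}$. Indeed, the last inequality is clear if $v=y$, and its right-hand side is $1$ if $v=x$. By \eqref{eq:B} and \eqref{eq:Kbounds},
\[
0\le W_z(x,y)\le2c_2\Big(u^{\beta+q}\cf{u<z}\Big)\Big(v^{\alpha+q}\min\{1,z/v\}\Big).
\]
By \eqref{eq:q2}, the first bracket is at most $z^{\beta+q}$ and tends to zero as $u\to0$. The second is at most $z^{\alpha+q}$ and tends to zero as $v\to\infty$. So $W_z$ is uniformly small outside $[1/R,R]^2$ when $R$ is large.
\end{proof}

\subsection{The limit point is a flux solution}\label{sec:verify}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
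We work along the subsequence of Proposition~\ref{prop:limit}.

\smallskip
\emph{Step 1: the integrated equation.}
By Proposition~\ref{prop:ode} and Lemma~\ref{lem:moment}, every $F^n$ satisfies \eqref{eq:moment}. Give $x^{-q}$ the value $+\infty$ at $x=0$. It is then an increasing limit of nonnegative functions in $C_c(\R_+)$, so $\inner{x^{-q}}{F_t}\le\liminf_n\inner{x^{-q}}{F^n_t}$. By Fatou's lemma, $F$ satisfies \eqref{eq:moment} as well.

Fix $t$, and define a measure on $\R_*^2$ by
\[
\pi^n(\rmd x,\rmd y)=(xy)^{-q}\int_0^tF^n_s(\rmd x)F^n_s(\rmd y)\,\rmd s .
\]
Define $\pi$ in the same way from $F$. By \eqref{eq:moment}, all these measures have total mass at most $A$.

For each $s$, the measures $F^n_s\otimes F^n_s$ have mass at most $m^2$. They converge weak* to $F_s\otimes F_s$, because sums of products are dense in $C_0(\R_+^2)$. If $\psi\in C_c(\R_*^2)$, then also $(xy)^{-q}\psi\in C_c(\R_*^2)$, and dominated convergence in $s$ gives $\inner{\psi}{\pi^n}\to\inner{\psi}{\pi}$. The mass bound $A$ extends this convergence to every $\psi\in C_0(\R_*^2)$. By Lemma~\ref{lem:C0} we may take $\psi=W_z$, which gives
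\[
\int_0^tQ_z(F^n_s)\,\rmd s=\inner{W_z}{\pi^n}\longrightarrow\inner{W_z}{\pi}=\int_0^tQ_z(F_s)\,\rmd s<\infty .
\]
The other terms in \eqref{eq:approx} converge because $\phi_z\in C_0(\R_+)$. Hence \eqref{eq:int} holds for all $t\in[0,T]$ and all $z>0$.

\smallskip
\emph{Step 2: there is no atom at zero.}
Since $F$ satisfies \eqref{eq:moment}, we have $F_s(\{0\})=0$ for almost every $s$. For $s<t$, equation \eqref{eq:int} gives $\inner{\phi_z}{F_t}\le\inner{\phi_z}{F_s}+(t-s)z$. Dividing by $z$ and letting $z\to0$, we find
\[
F_t(\{0\})\le F_s(\{0\})+t-s .
\]
Letting $s\uparrow t$ through times with $F_s(\{0\})=0$ shows that $F_t(\{0\})=0$ for every $t>0$. The same is true of $F_0=xf_0$. We can therefore write $F_t=xf_t$ with $f_t\in\Mp(\R_*)$.

\smallskip
\emph{Step 3: conditions (i) and (ii).}
By \eqref{eq:int}, each map $t\mapsto\inner{\phi_z}{F_t}$ is continuous. By density and the bound $F_t(\R_+)\le m$, so is $t\mapsto\inner{\phi}{F_t}$ for every $\phi\in C_0(\R_+)$. This proves (i). Taking $\phi=\psi/x$ with $\psi\in C_c(\R_*)$ shows that $f\in C([0,T],\Mp(\R_*))$.

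By \eqref{eq:primitive} and Tonelli's theorem, \eqref{eq:int} says that the two sides of \eqref{eq:flux} have the same finite integral over every interval $(0,z)$. For every $t$, they therefore agree for almost every $z$. Both sides are jointly Borel, so they agree for almost every $(t,z)$. Finally, the case $t=T$ shows that $\int_0^TJ_{f_s}(z)\,\rmd s<\infty$ for almost every $z$. This proves (ii).
\end{proof}

\section{Properties of flux solutions}\label{sec:prop}

Let $f$ be any weak flux solution, and put $F=xf$. Let $\mathcal T$ be the set of times at which \eqref{eq:flux} holds for almost every $z$. It has full measure in $[0,T]$. By \eqref{eq:primitive}, equation \eqref{eq:int} holds for all $t\in\mathcal T$ and all $z>0$.

\begin{proof}[Proof of Theorem~\ref{thm:prop}]
For $t\in\mathcal T$, equation \eqref{eq:flux} gives $F_t(\R_*)\le m$, and \eqref{eq:int} gives $\int_0^tQ_z(F_s)\,\rmd s\le mz$ for every $z>0$. By monotone convergence, the last bound also holds for $t=T$. So Lemma~\ref{lem:moment} applies to $F$, and the computation \eqref{eq:dyadic} is valid for every $r>0$. Since
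\[
\frac1z\int_{[z/2,z]}x^{\frac{\gamma+3}2}f_t(\rmd x)\le C_\gamma\,z^{\frac{\gamma-1}2}F_t([z/2,z]),
\]
the bound \eqref{eq:power} follows from \eqref{eq:dyadic} with $r=z/2$ and the Cauchy--Schwarz inequality.

Next, Lemmas~\ref{lem:moment} and~\ref{lem:C0} and the choice \eqref{eq:q} give
\[
\frac1z\int_0^TQ_z(F_s)\,\rmd s\le2c_2A\,z^{\gamma+2q-1}\longrightarrow0\qquad\text{as }z\to\infty .
\]
Divide \eqref{eq:int} by $z$ and let $z\to\infty$. Since $\phi_z/z\uparrow1$, we obtain $M_1(f_t)=M_1(f_0)+t$ for all $t\in\mathcal T$.
\end{proof}

\section{Long-time limit for the constant kernel}\label{sec:const}

As in \cite{FV} and \cite{MP}, we use the Bernstein transform $h_t(p)=\int(1-\rme^{-px})f_t(\rmd x)$, $p>0$. Existence is already given by Theorem~\ref{thm:main} with $\gamma=\lambda=0$. We therefore do not need to check that the explicit formula below is the transform of a positive measure.

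\begin{proof}[Proof of Theorem~\ref{thm:const}]
Let $f$ be a weak flux solution, with $F$ and $\mathcal T$ as in Section~\ref{sec:prop}. The function $\psi(x)=(1-\rme^{-px})/x=\int_0^p\rme^{-\sigma x}\,\rmd\sigma$ satisfies
\[
\psi''\ge0,\qquad \psi(0)=p,\qquad \psi(x)=\int_0^\infty\psi''(z)\phi_z(x)\,\rmd z\quad(x\ge0).
\]
Integrating \eqref{eq:int} against $\psi''(z)\,\rmd z$ gives, for $t\in\mathcal T$,
\[
h_t(p)+\int_0^t\iint2x\big(\psi(x)-\psi(x+y)\big)f_s(\rmd x)f_s(\rmd y)\,\rmd s=tp .
\]
Symmetrized in $x$ and $y$, the integrand is $(1-\rme^{-px})(1-\rme^{-py})$. Hence $h_t(p)=tp-\int_0^th_s(p)^2\,\rmd s$ on $\mathcal T$. The right-hand side is continuous in $t$ and equals $h_t(p)$ almost everywhere, so it solves $\dot h=p-h^2$ with $h(0)=0$. Thus $h_t(p)=\sqrt p\tanh(t\sqrt p)$ for $t\in\mathcal T$. Differentiating in $p$, we get
\begin{equation}\label{eq:laplace}
\inner{\rme^{-px}}{F_t}=\frac{\tanh(t\sqrt p)}{2\sqrt p}+\frac{t}{2\cosh^2(t\sqrt p)},\qquad t\in\mathcal T,\ p>0 .
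\end{equation}
A finite measure is determined by its Laplace transform. Two solutions therefore agree for almost every $t$, and by continuity for every $t$. The unique solution is the one of Theorem~\ref{thm:main}, for which $\mathcal T=[0,T]$. Since $T$ is arbitrary, \eqref{eq:laplace} holds for all $t\ge0$.

As $t\to\infty$, the right-hand side of \eqref{eq:laplace} tends to $1/(2\sqrt p)$, which is the Laplace transform of $\frac1{2\sqrt\pi}x^{-1/2}\,\rmd x$. By the continuity theorem \cite[Section~XIII.1]{Feller}, convergence of Laplace transforms for all $p>0$ implies convergence of the measures against $C_c(\R_+)$. Dividing by $x$ gives the claim.
\end{proof}

\end{document}
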